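\documentclass[aps,pra,onecolumn,notitlepage,nofootinbib,10pt,amssymb,amsmath]{revtex4-1}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ad}{\mathrm{ad}\,}
\newcommand{\NA}{N_{\mathbb A}}
\newcommand{\NB}{N_{\mathbb B}}
\newcommand{\loc}[1]{\|#1\|_{\mathrm{loc}}}

\begin{document}
\title{Inter-band decay in artificial graphene with tunable band gap:\\ Superpolynomial lifetimes from non-resonant interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Opening a gap $\Delta$ at the Dirac points of an optical honeycomb lattice has been observed to lengthen the lifetime of bosons in the second band by an order of magnitude. We prove that in the interacting two-band model this enhancement is unbounded. With closed Dirac cones, a condensate at the top of the upper band loses a finite fraction of its atoms in a fixed time. With a large gap, its lifetime is at least of order $\Delta^2$ for the Hubbard interaction and $\Delta^p$ for almost every choice of couplings up to $p$-body order, apart from logarithms. For fully generic on-site interactions it exceeds $\exp(c\ln^2\Delta/\ln\ln\Delta)$. These lower bounds are uniform in the system size, need no cutoff on the site occupation, and hold for every upper-band state with exponentially decaying occupation probabilities.
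\end{abstract}
\maketitle

The two lowest bands of a honeycomb lattice touch at the Dirac points, and an energy offset between the sublattices separates them. Weinberg \textit{et al.}\ \cite{Weinberg} controlled this offset by rotating the quantization axis in a state-dependent optical lattice. After exciting bosons to the second band, they found most atoms back in the first band after about $1.5\,$ms when the cones were closed, but only after more than $10\,$ms when the gap was open. The mechanisms they examined did not account for the difference.

A sublattice offset is a standard tool of orbital quantum-gas physics. It has increased band lifetimes by nearly two orders of magnitude in a square lattice \cite{Kock}, and it has enabled condensation in the second band of hexagonal lattices \cite{Wang,Klafka}. Theoretical lifetimes have been obtained from the golden rule or from linear stability analysis \cite{Martikainen,Paul,Sharma}. In particular, Ref.~\cite{Sharma} estimates a suppression of the rate by $(J/\Delta)^2$, where $J$ is the tunneling amplitude. Such calculations describe the onset of selected processes. They do not bound the decay once the initial state has been scrambled.

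Rigorous prethermalization theorems do control long times \cite{Abanin,DeRoeck,Else,Gallone}, but they require bounded local perturbations. This matters here, because a site holding about $\Delta/U$ bosons with pair repulsion $U$ can absorb the gap energy in a single step. For bosons there is a proof of slow transport in high-density thermal states \cite{Bols}, and there are statistical arguments that resonant sites are rare \cite{DallaTorre}. Metastability of interacting bosons is raised as an open problem in Ref.~\cite{Yin}. Far from equilibrium, the general propagation bounds \cite{Kuwahara,Lemm} allow occupations of order $(Jt)^2$ in two dimensions, so they exclude resonant sites only for $Jt\lesssim(\Delta/U)^{1/2}$.

In this paper we show that the gap also slows down the formation of such sites. If the on-site energies are non-resonant, tunneling can rearrange occupation numbers but can hardly change their histogram. An initially exponential tail then stays exponential, which keeps the decay channel closed. To our knowledge this gives the first superpolynomial lifetime bound for an excited-band condensate at fixed density and unbounded occupation.

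Section \ref{sec1} introduces the model, and section \ref{sec2} the non-resonance condition. Section \ref{sec3} presents the lifetime bounds and treats closed Dirac cones. The bound for an open gap is derived in sections \ref{sec4} and \ref{sec5}. Section \ref{sec6} discusses its scope.

\section{\label{sec1}Interacting bosons in the gapped honeycomb lattice}

Let $\Lambda$ be a periodic honeycomb lattice of at least $3\times3$ cells, with sublattices $\mathbb A$ and $\mathbb B$. The Hamiltonian is
\begin{equation}
H=\Delta\NB+W+V,\qquad W=\sum_xE(n_x),\qquad V=-J\sum_{\langle xy\rangle}(a_x^\dagger a_y+a_y^\dagger a_x),
\end{equation}
where $\NB$ counts the atoms on $\mathbb B$. The interaction energy $E(n)$ of $n$ atoms in one well, with $E(0)=0$, is specified by the \textit{addition energies}
\begin{equation}
\mu(j)=E(j)-E(j-1),\qquad |\mu(j)|\le Uj^q\quad(j\ge1),
\end{equation}
for some $U>0$ and $q\ge0$. The Hubbard model has $\mu(j)=U(j-1)$. In a real well, virtual excitations of higher orbitals add effective three-body and higher couplings \cite{Johnson,Will}. We set $\hbar=J=1$ except in the final lifetime formulas.

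The initial state may be pure or mixed, with arbitrary correlations. We require only that, for some $1<\lambda\le2$ and $\kappa<\infty$,
\begin{equation}\label{tail}
\av{\lambda^{n_x}}_0\le\kappa\quad\text{for all }x.
\end{equation}
A coherent condensate in any Bloch mode with mean filling $\nu$ satisfies this with $\lambda=2$ and $\kappa=e^{2\nu}$. The mean atom number is denoted by $N$. All Hamiltonians and observables below conserve the atom number, so operator identities can be read in its finite-dimensional sectors. Constants $C$ may change from line to line and never depend on $\Lambda$, $\Delta$ or $t$.

The band energies are $\Delta/2\pm(\Delta^2/4+|f_{\mathbf k}|^2)^{1/2}$, where $f_{\mathbf k}$ is the sum of the three nearest-neighbor phase factors. Let $N_-$ count the atoms in single-particle states with energy below $\Delta/2$. For $\Delta>0$ the mixing angle of the sublattices obeys $\tan2\vartheta_{\mathbf k}=2|f_{\mathbf k}|/\Delta$. The single-particle projectors onto the lower band and onto $\mathbb A$ therefore differ in norm by $\max\sin\vartheta_{\mathbf k}\le3/\Delta$. By the triangle inequality, every state satisfies
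\begin{equation}\label{band}
\big|\av{N_-}^{1/2}-\av{\NA}^{1/2}\big|\le3N^{1/2}/\Delta .
\end{equation}

Energy conservation does not keep $\NA$ small. In the Hubbard model, a dilute array of $\mathbb A$ sites with about $2\Delta/U$ atoms each has energy $\Delta$ per atom. Complete decay of the upper band is thus energetically allowed at every large gap.

We will need a rough bound on the accumulation of atoms, of the type found in Refs.~\cite{Kuwahara,Lemm}. For every integer $k\ge1$ and every $\ell\ge2$,
\begin{equation}\label{moments}
\av{n_x^k}_t\le C_k\ell^{2k}\qquad(0\le t\le\ell),
\end{equation}
where $C_k$ depends only on $k$, $\lambda$ and $\kappa$.

To see this, put $\Xi=1+\sum_y\omega_yn_y$ with $\omega_y=e^{-\mathrm{dist}(x,y)/\ell}$, using the graph distance. A hop $y\to z$ takes a configuration $\mathbf n$ to $\mathbf n'$ with amplitude $(n_yn_z')^{1/2}$. It changes $\Xi$ by at most $2(\omega_y\omega_z)^{1/2}/\ell\le1$, so the two values of $\Xi$ differ by at most a factor of two. The corresponding matrix element of $[V,\Xi^k]$ is thus at most
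\begin{equation*}
\frac{C_k}{\ell}\big[\omega_yn_y\Xi(\mathbf n)^{k-1}\big]^{1/2}\big[\omega_zn'_z\Xi(\mathbf n')^{k-1}\big]^{1/2}.
\end{equation*}
The Cauchy--Schwarz inequality and a sum over bonds give $|\partial_t\av{\Xi^k}|\le(C_k/\ell)\av{\Xi^k}$. At most $3r$ sites lie at distance $r\ge1$ from $x$, so $\sum_y\omega_y\le C\ell^2$. Minkowski's inequality and Eq.~(\ref{tail}) give $\av{\Xi^k}_0\le C_k\ell^{2k}$. Since $n_x\le\Xi$, Gronwall's inequality proves Eq.~(\ref{moments}).

\section{\label{sec2}Characterization of the interactions via addition energies}

Consider a rearrangement $\mathbf n\to\mathbf n+\mathbf d$ with $\sum_xd_x=0$. We say that it displaces $k=\frac12\sum_x|d_x|$ atoms. A site with $d_x>0$ fills the levels $n_x+1,\dots,n_x+d_x$, and a site with $d_x<0$ empties the levels $n_x+d_x+1,\dots,n_x$. Let $I$ and $I'$ be the multisets of all filled and all emptied levels. Both have $k$ elements, and for any function $f$
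\begin{equation}\label{levels}
\sum_x[f(n_x+d_x)-f(n_x)]=\sum_{j\in I}[f(j)-f(j-1)]-\sum_{j\in I'}[f(j)-f(j-1)].
\end{equation}
If $I=I'$, every sum $\sum_xf(n_x)$ is conserved. This includes $W$ and the number $\mathcal N_j$ of sites holding exactly $j$ atoms.

We call the interaction \textit{non-resonant to order $h$} if there are $\gamma,\sigma>0$ such that
\begin{equation}\label{NR}
\Big|\sum_{j\in I}\mu(j)-\sum_{j\in I'}\mu(j)\Big|\ge\gamma M^{-\sigma k}
\end{equation}
for all $1\le k\le h$, all $M\ge2$ and all multisets $I\ne I'$ of $k$ levels from $\{1,\dots,M\}$. This is a Diophantine condition like those of Refs.~\cite{DeRoeck,Else}, but for infinitely many energies. It holds in the following four cases.

\textit{(a) The Hubbard interaction is non-resonant to order one.} Distinct addition energies differ by at least $U$. Order two fails, since $\mu(1)+\mu(4)=\mu(2)+\mu(3)$.

\textit{(b) The interaction $E(n)=\sum_{r=2}^pU_r\binom nr$ is non-resonant to order $p-1$ for almost every $(U_2,\dots,U_p)$.} The mismatch in Eq.~(\ref{NR}) is $\sum_rc_rU_r$, with integers $c_r=\sum_{I}\binom{j-1}{r-1}-\sum_{I'}\binom{j-1}{r-1}$. If $c_2,\dots,c_{k+1}$ all vanished, the first $k$ power sums of $I$ and $I'$ would agree, and Newton's identities would give $I=I'$. Hence some $c_r\ne0$. In any unit cube of couplings, the set violating Eq.~(\ref{NR}) with $\sigma=4$ for one pair $I,I'$ then has volume at most $2\gamma M^{-4k}$. There are at most $M^{2k}$ pairs, so the total excluded volume is at most $2\gamma\sum_{M\ge2}\sum_{k\ge1}M^{-2k}=3\gamma/2$. This tends to zero with $\gamma$.

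\textit{(c) An arbitrarily small generic correction makes any interaction non-resonant to all orders, with the same $\gamma$ and $\sigma$.} Add to each $\mu(j)$, $j\ge2$, an independent number drawn uniformly from $[-\eta,\eta]$. The same numbers are used on all sites, so there is no spatial disorder. Two different multisets of equal size differ in the multiplicity of some level $j\ge2$. One pair therefore violates Eq.~(\ref{NR}) with $\sigma=4$ with probability at most $\gamma M^{-4k}/\eta$. The sum in (b) shows that almost surely some $\gamma>0$ works for all $k$.

\textit{(d) The power law $\mu(j)=U(j-1)^\zeta$ is non-resonant to every order for almost every $\zeta\in(0,1)$.} Here $\gamma$ and $\sigma$ may depend on the order. This family models an orbital that broadens with occupation, and it approaches the Hubbard interaction as $\zeta\to1$.

The mismatch divided by $U$ is $\phi(\zeta)=\sum_{l=1}^rc_le^{\beta_l\zeta}$, with $1\le r\le2h$ and nonzero integers $c_l$. The exponents lie in $[0,\ln M]$ and are at least $1/M$ apart. Let $\mathsf T$ shift $\zeta$ by $1/r$. Then
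\begin{equation*}
\Big[\prod_{l\ge2}(\mathsf T-e^{\beta_l/r})\,\phi\Big](0)=c_1\prod_{l\ge2}(e^{\beta_1/r}-e^{\beta_l/r}),
\end{equation*}
which implies $\sup_{[0,1]}|\phi|\ge(2rM^2)^{1-r}$. The Tur\'an--Nazarov inequality \cite{Nazarov} states that $\sup_{[0,1]}|\phi|\le e^{\max|\beta_l|}(C/|\Omega|)^{r-1}\sup_\Omega|\phi|$ for every $\Omega\subset[0,1]$ of positive measure, with an absolute constant $C$. For $\delta<1/M$, the set where $|\phi|<\delta$ thus has measure at most $C_hM^2(M\delta)^{1/(2h)}$; it is empty if $r=1$. Take $\delta=\gamma M^{-\sigma}/U$ with $\sigma=1+2h(2h+4)$. Summing over the at most $hM^{2h}$ pairs and over $M$ excludes a measure of at most $C_h(\gamma/U)^{1/(2h)}$. Letting $\gamma\to0$ for each $h$ proves the claim.

\section{\label{sec3}Inter-band dynamics for open and closed Dirac cones}

Our central result concerns the open gap.

\medskip\noindent\textbf{Theorem 1.} \textit{There are constants $C_0$, $C$ and $\Delta_0$, depending only on $U,q,\gamma,\sigma,\lambda,\kappa$, with the following property. Let the interaction be non-resonant to order $h\ge1$, let $\Delta\ge\Delta_0$, and put}
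\begin{equation}\label{KT}
K=(\ln\Delta)^{C_0h},\qquad T=\Delta^{h+1}/K^{h+2}.
\end{equation}
\textit{Suppose that $K^3\le\Delta$. Then for every $\Lambda$, every initial state obeying Eq.~(\ref{tail}) and all $t\ge0$,}
\begin{align}
|\av F_t-\av F_0|&\le C|\Lambda|\Big(\frac K\Delta+\frac tT\Big)\qquad\text{for }F=\NA,\ \mathcal N_0,\ \mathcal N_1,\dots,\label{main1}\\
\av{N_-}_t&\le4\av{N_-}_0+C|\Lambda|\Big(\frac K\Delta+\frac tT\Big).\label{main2}
\end{align}

For closed cones we consider the zero-quasimomentum condensate in the upper band, which is the state addressed by the microwave transfer of Ref.~\cite{Weinberg}. We describe it by the coherent state $\psi$ with amplitudes $\alpha_x=\sqrt\nu$ on $\mathbb B$ and $\alpha_x=-\sqrt\nu$ on $\mathbb A$. For a Poisson variable $j$ of mean $\nu$, let $\chi(t)$ be the mean of $e^{-i\mu(j+1)t}$ and let $v$ be the variance of $\mu(j+1)$.

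\medskip\noindent\textbf{Theorem 2.} \textit{For $\Delta=0$, the initial state $\psi$ and $0\le t\le1$,}
\begin{equation}\label{closed}
\frac{\av{N_-}_t}{N}\ge\frac{vt^2}{6}-Ct^3,\qquad\quad
\frac{\av{N_-}_t}{N}\ge\frac{1-|\chi(t)|^2}{6}-C't .
\end{equation}
\textit{Here $C$ depends only on $U,q,\nu$, and $C'$ only on $\nu$.}

\medskip\noindent\textit{Proof.} Let $\mathsf A$ be the single-particle matrix of $V$. Its spectrum lies in $[-3,3]$, and $\mathsf A\alpha=3\alpha$. The matrix $g=\mathsf A(\mathsf A-3)/18$ has range two, diagonal entries $1/6$, and satisfies $g\alpha=0$. It is nonpositive at nonnegative energies and at most one at negative energies. Thus $O=\sum_{xy}g_{xy}a_x^\dagger a_y$ obeys $O\le N_-$ and $O\psi=0$.

Under $W$ alone the state remains a product with $\av{a_x}=\alpha_x\chi(t)$ and $\av{n_x}=\nu$. Therefore
\begin{equation}\label{kerr}
\av O^W_t=N\,(1-|\chi(t)|^2)/6 .
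\end{equation}
Duhamel's formula gives $\av O_t-\av O_t^W=i\int_0^t\av{[V,O^W(t-u)]}_u\,du$. The terms of $O^W(t)=e^{iWt}Oe^{-iWt}$ are those of $O$ times phases depending on $n_x$ and $n_y$. The modulus of the integrand is thus at most a numerical constant times $\sum_x\av{1+n_x^2}_u$. Equation (\ref{moments}) with $\ell=2$ proves the second bound.

For the first bound, note that $V\psi=3\sum_xn_x\psi$, so $OV\psi=0$. At $t=0$, both $\av O_t$ and its first derivative vanish. The second derivative is $2\av{H\psi|O|H\psi}=2\av{W\psi|O|W\psi}$, which equals $Nv/3$ by Eq.~(\ref{kerr}). The third derivative is the expectation of a triple commutator. This consists of at most $C|\Lambda|$ terms, each acting on boundedly many sites, shifting occupations by a bounded amount, and having polynomially bounded matrix elements. Equation (\ref{moments}) bounds it by $CN$, and Taylor's theorem completes the proof. \hfill$\square$

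\medskip
The mechanism behind Eq.~(\ref{kerr}) is the collapse of the matter-wave field \cite{Greiner}. With closed cones the two bands differ only by the relative phase of the sublattices, so a loss of that phase populates the lower band. For the Hubbard interaction, the fraction transferred at $t=\pi/U$ is at least $(1-e^{-4\nu})/6-O(J/U)$. With a large gap the bands live on different sublattices, and by Eq.~(\ref{band}) dephasing is then nearly harmless.

To compare the two situations, let $\tau(\Delta)$ be the first time at which the upper-band condensate at zero quasimomentum has $\av{N_-}_t/N=\theta$. In cases (a)--(d) we have $v>0$. For every sufficiently small fixed $\theta>0$, Theorem 2 then gives $\tau(0)\le\hbar/J$ for all lattice sizes. For large $\Delta$, with $L=\ln(\Delta/J)$ and a constant $c>0$, Theorem 1 gives
\begin{equation}\label{lifetimes}
\frac{J\tau(\Delta)}{\hbar}\ \ge\
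\begin{cases}
(\Delta/J)^2/L^{C} & \text{in case (a)},\\[2pt]
(\Delta/J)^p/L^{C_p} & \text{in case (b)},\\[2pt]
\exp(cL^2/\ln L) & \text{in case (c)},\\[2pt]
(\Delta/J)^p\ \text{ for each fixed }p & \text{in case (d)}.
\end{cases}
\end{equation}
Cases (a), (b) and (d) follow by taking $h=1$, $h=p-1$ and $h=p$, respectively. In case (c) take $h=\lfloor L/(3C_0\ln L)\rfloor$, so that $K\le\Delta^{1/3}$ and $T\ge\Delta^{(2h+1)/3}$. Each further generic multi-body coupling thus adds one power of the gap to the bound.

\section{\label{sec4}Dressed conservation laws}

We first prove Theorem 1 for an auxiliary model. For a bond $e=\langle yz\rangle$ with tunneling term $V_e$, let $V_e^M=\Pi V_e\Pi$, where $\Pi$ projects onto $n_y,n_z\le M$. For $X\subset\Lambda$, let $H_X^M$ contain the on-site terms of $X$ and the terms $V_e^M$ of all bonds inside $X$. It acts on the full Fock space, and sites with more than $M$ atoms are frozen. From now on constants are also independent of $h$, $M$ and $X$.

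The quantity that controls the tail of the occupations is
\begin{equation}
G=\sum_{x\in X}\lambda^{n_x}.
\end{equation}
Let $F=\sum_{x\in X}f_x(n_x)$ with $|f_x(n)|\le\lambda^n$. We assume either that $f_x$ is the same real function on all sites, or that $F=(\ln\lambda)\NA$.

\medskip\noindent\textbf{Lemma.} \textit{Assume non-resonance to order $h$ and $M\ge2$. There are Hermitian operators $F_1,\dots,F_{h+1}$ and a number $K_0\le M^{C_1h}$, with a constant $C_1\ge1$, such that $\tilde F=F+\sum_{k=1}^{h+1}\Delta^{-k}F_k$ satisfies, in every state,}
\begin{equation}\label{lemma}
|\av{F_k}|\le K_0^k\av G,\qquad |\av{[H_X^M,\tilde F]}|\le K_0^{h+2}\Delta^{-h-1}\av G .
\end{equation}

The errors are measured by $G$, which is itself an admissible choice of $F$. This will close the estimate. A similar idea controls Sobolev norms in normal forms for nonlinear waves \cite{Bambusi}. The proof uses two successive Schrieffer--Wolff expansions with local norms as in Ref.~\cite{Abanin}. Only finitely many orders enter, so no convergence is needed.

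\medskip\noindent\textit{Moves.} A move is an operator $w|\mathbf n\rangle=w(\mathbf n)|\mathbf n+\mathbf d\rangle$ with a fixed $\mathbf d$, $\sum_xd_x=0$, and an assigned support outside which $\mathbf d$ vanishes. Its amplitude depends only on the occupations in the support. The amplitude is zero unless $n_x$ and $n_x+d_x$ lie in $\{0,\dots,M\}$ wherever $d_x\neq0$. We have $\|w\|=\sup|w(\mathbf n)|$ and $[\NB,w]=Q_ww$ with an integer $Q_w$. We call $w$ neutral if $Q_w=0$.

Moves with disjoint supports commute. Otherwise their commutator is a move whose $\mathbf d$ is the sum of theirs and whose support is the union. For a given sum of moves $Y=\sum w$, define $\loc Y=\sup_x\sum_{w:\,x\in\mathrm{supp}\,w}\|w\|$. All supports entering a commutator below have at most $s=2h+3$ sites. Counting overlapping pairs gives
\begin{equation}\label{comm}
\loc{[Y,Y']}\le4s\loc Y\loc{Y'} .
\end{equation}

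In this proof we may replace $E(n_x)$ by $E(\min(n_x,M))$, because the difference commutes with every move. With $\epsilon=1/\Delta$ we then have $\epsilon H_X^M=\NB+\epsilon P$. Here $P$ is a sum of elementary moves, namely on-site terms and directed hops, and $\loc P\le B_0:=UM^{q+1}+6M$.

\medskip\noindent\textit{First expansion.} Let $S=\sum_{k=1}^{h+1}\epsilon^kS_k$ and write $\ad S=[S,\cdot\,]$. The coefficient of $\epsilon^k$ in the formal series $e^{\ad S}(\NB+\epsilon P)$ is $[S_k,\NB]+Y_k$, where $Y_1=P$ and $Y_k$ involves only $S_1,\dots,S_{k-1}$. Choose $S_k=\sum w/Q_w$, summed over the non-neutral moves of $Y_k$. Then $[S_k,\NB]$ cancels exactly these moves. Both $S_k$ and $[S_k,\NB]$ have local norm at most $\loc{Y_k}$. Since no single hop is neutral,
\begin{equation}\label{first}
e^{\ad S}(\NB+\epsilon P)=\NB+\epsilon\Big(W+\sum_{k=1}^h\epsilon^kD_k\Big)+O(\epsilon^{h+2}),
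\end{equation}
where $D_k$ is the neutral part of $Y_{k+1}$. By induction, each move of $Y_k$ is built from $k$ elementary moves whose supports form a connected cluster. Its support has at most $k+1$ sites.

Each move of $D_k$ displaces at most $k$ atoms. This is clear if one of its $k+1$ elementary moves is an on-site term. If all are hops, neutrality requires both directions, $\mathbb A\to\mathbb B$ and $\mathbb B\to\mathbb A$, to occur. By connectedness, two hops of opposite direction share a site. One adds an atom there and the other removes one, so $\sum_x|d_x|\le2(k+1)-2$.

With $\Theta=2^{h+1}\cdot4s$, we claim that
\begin{equation}\label{Ybound}
\loc{Y_k}\le B_0^k\Theta^{k-1}.
\end{equation}
This holds for $k=1$. For $k\ge2$, $Y_k$ is a sum of at most $2^k$ nested commutators with coefficients of modulus at most one. Each has $r\ge2$ entries of the form $S_j$, $[S_j,\NB]$ or $P$. Their orders add up to $k$, where $P$ has order one. By Eq.~(\ref{comm}) and induction, each commutator is bounded by $(4s)^{r-1}B_0^k\Theta^{k-r}\le2^{-h-1}B_0^k\Theta^{k-1}$. This proves Eq.~(\ref{Ybound}). In particular, $\loc{D_k}\le B_1^k$ with $B_1=B_0^2\Theta$.

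\medskip\noindent\textit{Second expansion.} Let $R=\sum_{k=1}^h\epsilon^kR_k$. The coefficient of $\epsilon^k$ in $e^{\ad R}(W+\sum_j\epsilon^jD_j)$ is $[R_k,W]+Y_k'$, where $Y_k'$ involves only $R_1,\dots,R_{k-1}$. Inductively, every move of $Y_k'$ is neutral, displaces at most $k$ atoms and has a support of at most $2k+1$ sites. These properties hold for $D_k$ and are preserved when orders are added in a commutator.

Split the amplitude of each move according to whether $I=I'$ or $I\ne I'$ in Eq.~(\ref{levels}). The parts with $I=I'$ form an operator $Z_k$. Divide the other parts by $W(\mathbf n+\mathbf d)-W(\mathbf n)$ and call their sum $R_k$. By Eq.~(\ref{NR}), the divisors have modulus at least $\delta=\min(1,\gamma M^{-\sigma h})$. Then
\begin{equation*}
[R_k,W]+Y_k'=Z_k,\qquad \loc{R_k}\le\loc{Y_k'}/\delta,\qquad\loc{[R_k,W]}\le\loc{Y_k'} .
\end{equation*}
Since $R$ is neutral, Eq.~(\ref{first}) becomes
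\begin{equation}\label{second}
e^{\ad R}e^{\ad S}(\NB+\epsilon P)=\NB+\epsilon\Big(W+\sum_{k=1}^h\epsilon^kZ_k\Big)+O(\epsilon^{h+2}).
\end{equation}
Every displayed term on the right commutes with $F$, by Eq.~(\ref{levels}) or by neutrality. In both expansions the divisors change sign when initial and final configurations are exchanged, while the splitting is symmetric. Hence $S_k$ and $R_k$ are anti-Hermitian.

With $\Theta_1=\Theta/\delta$ we have $\loc{Y_k'}\le B_1^k\Theta_1^{k-1}$. Indeed, $Y_1'=D_1$, and for $k\ge2$ there are at most $2^k$ terms. One is $D_k$. The others are nested commutators with $r\ge2$ entries, bounded by $(4s/\delta)^{r-1}B_1^k\Theta_1^{k-r}$. Each term is at most $2^{-h-1}B_1^k\Theta_1^{k-1}$. Altogether,
\begin{equation}\label{gen}
\loc P\le K_1,\qquad\loc{S_k},\ \loc{R_k}\le K_1^k,\qquad K_1=B_0^2\Theta^2/\delta\le M^{Ch}.
\end{equation}

\medskip\noindent\textit{The dressed observable.} Define $F_k$ as the coefficient of $\epsilon^k$ in $e^{-\ad S}e^{-\ad R}F$, so that $F_0=F$. By Eq.~(\ref{second}), this series commutes with $\NB+\epsilon P$ up to $O(\epsilon^{h+2})$. Thus $[\NB,F_k]+[P,F_{k-1}]=0$ for $1\le k\le h+1$, which yields the exact identity
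\begin{equation}\label{exact}
[H_X^M,\tilde F]=\epsilon^{h+1}[P,F_{h+1}].
\end{equation}

To bound the terms generated from $f_x(n_x)$, use the weighted norm $\|w\|_x=\sup_{\mathbf n}|w(\mathbf n)|\lambda^{-n_x}$. Initially $\|f_x\|_x\le1$. A move $w'$ of $S_j$ or $R_j$ changes $n_x$ by at most $j$, so $\|[w',w]\|_x\le2\lambda^j\|w'\|\,\|w\|_x$. After summing over all $w'$ that overlap $w$, a commutator of order $j$ multiplies the sum of weighted norms by at most $(4sK_1)^j$. The coefficient $F_k$ contains at most $(k+1)2^{k-1}\le4^k$ nested commutators. Their moves have supports of at most $2k+1$ sites and $|d_x|\le k$. Finally, the Cauchy--Schwarz inequality gives, for any state $\varphi$,
\begin{equation*}
|\av w|\le\|w\|_x\sum_{\mathbf n}\lambda^{n_x}|\varphi(\mathbf n+\mathbf d)\varphi(\mathbf n)|\le\lambda^{|d_x|/2}\|w\|_x\av{\lambda^{n_x}} .
\end{equation*}
Summing over $x$ proves the first bound of the Lemma with $K_0=32sK_1$. The further commutator with $P$ in Eq.~(\ref{exact}) costs at most another factor $K_0$, which proves the second. \hfill$\square$

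\medskip
We now fix
\begin{equation}
M=\lceil38(h+1)\ln\Delta/\ln\lambda\rceil,\qquad C_0=3C_1 .
\end{equation}
For large $\Delta_0$, the condition $K^3\le\Delta$ implies $h\le\ln\Delta$. Hence $M\le(\ln\Delta)^3$ and $K_0\le K$. Moreover,
\begin{equation}\label{scales}
\Delta\le T\le\Delta^{h+1},\qquad\lambda^M\ge T^{38},\qquad M\le(\ln T)^3,\qquad K/\Delta\le1/4 .
\end{equation}
Under $H_X^M$, the Lemma gives $|\av{\tilde F-F}|\le(2K/\Delta)\av G$ and $|\partial_t\av{\tilde F}|\le\av G/T$. For $F=G$ this means $G/2\le\tilde G\le3G/2$ and $|\partial_t\av{\tilde G}|\le2\av{\tilde G}/T$. Gronwall's inequality now yields, for $0\le t\le T$ and every $X$,
\begin{align}
\av G_t&\le3e^2\kappa|X|,\label{G}\\
|\av F_t-\av F_0|&\le3e^2\kappa|X|\,(4K/\Delta+t/T).\label{F}
\end{align}
The auxiliary dynamics therefore keeps the exponential tail of the occupations up to the time $T$.

\section{\label{sec5}Removing the occupation cutoff}

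In a large lattice some sites exceed any cutoff, so the two dynamics cannot be compared globally. We compare them locally, following the truncation strategy of Refs.~\cite{Kuwahara,Lemm}. The new input is Eq.~(\ref{G}), which lowers the required cutoff from a power of $T$ to the logarithmic value $M$. We show that for every site $x$ and every function $o(n_x)$ with $|o|\le M$,
\begin{equation}\label{compare}
\big|\av o_t^{H}-\av o_t^{H_\Lambda^M}\big|\le1/T\qquad(0\le t\le T).
\end{equation}

Two tools are needed. The first is Duhamel's formula. Two Hamiltonians $H_1$ and $H_2$ give expectations of $o$ that differ by at most $2M\int_0^t\|(H_1-H_2)\varphi_u\|\,du$. Here $\varphi_u$ is the purified initial state evolved with either one of them. The operators $V_e$ and $V_e^m$ agree on configurations in which both ends of $e$ hold fewer than $m$ atoms. Otherwise each hop has an amplitude of at most twice the larger occupation. Thus
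\begin{equation}\label{bond}
\|(V_e-V_e^m)\varphi\|^2\le16\sum_{y\in e}\av{n_y^2\,\mathbf 1(n_y\ge m)},
\end{equation}
and the same holds with $V_e$ replaced by $V_e^{m'}$ for any $m'\ge m$.

The second tool is the Lieb--Robinson bound of Ref.~\cite{NRSS}, Corollary 2.2. Consider a Hamiltonian on $\Lambda$ with arbitrary self-adjoint on-site terms and nearest-neighbor terms of norm at most $2m$. For any bounded operator $O$ at distance $r$ from $x$,
\begin{equation}\label{LR}
\|[o(t),O]\|\le C\|o\|\|O\|\,e^{Cm|t|-r},
\end{equation}
with $C$ independent of the on-site terms.

Let $X$ be the ball of radius $T^5$ around $x$, so that $|X|\le CT^{10}$, and let $m=\lceil T^3\rceil$. We pass from $H$ to $H_\Lambda^M$ in four steps.

(i) Replace $V_e$ by $V_e^m$ on all bonds touching $X$. Under $H$, Eq.~(\ref{moments}) with $\ell=T$ gives
\begin{equation*}
\av{n_y^2\,\mathbf 1(n_y\ge m)}\le m^{-30}\av{n_y^{32}}\le CT^{-26}.
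\end{equation*}
By Eq.~(\ref{bond}), the error is at most $CM\cdot T\cdot T^{10}\cdot T^{-13}=CMT^{-2}$.

(ii) Remove the bonds that leave $X$, if there are any. The observable then evolves under $H_X^m$. The error is at most $\int_0^t\sum_e\|[V_e^m,o(u)]\|\,du$, where the sum runs over the removed bonds and $o(u)$ evolves under $H_X^m$. By Eq.~(\ref{LR}), this is at most $CMT^{14}e^{CT^4-T^5}$.

(iii) Replace $H_X^m$ by $H_X^M$, evaluating Duhamel's formula along the evolution under $H_X^M$. The function $n^2\lambda^{-n}$ decreases for $n\ge M$. Equations (\ref{scales}) and (\ref{G}) therefore give
\begin{equation*}
\av{n_y^2\,\mathbf 1(n_y\ge M)}\le M^2\lambda^{-M}\av G\le CM^2T^{-28}.
\end{equation*}
The error is at most $CM^2T^{-3}$.

(iv) Replace $H_X^M$ by $H_\Lambda^M$. The error is bounded as in step (ii).

Since $M\le(\ln T)^3$ and $T\ge\Delta_0$, the four errors add up to less than $1/T$ when $\Delta_0$ is large. This proves Eq.~(\ref{compare}).

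\medskip\noindent\textit{Proof of Theorem 1.} For $t>T$ the claims hold trivially, because $\mathcal N_j\le|\Lambda|$ and $N\le\kappa|\Lambda|/\ln\lambda$. Let $t\le T$. For $F=\mathcal N_j$, Eq.~(\ref{main1}) follows from Eq.~(\ref{compare}) and from Eq.~(\ref{F}) with $X=\Lambda$.

For $\NA$, take $o=\min(n_x,M)$. Under $H_\Lambda^M$ the remainder $n_x-o$ is conserved, and its expectation is at most $\kappa\lambda^{-M}/\ln\lambda\le1/T$. Hence every site satisfies
\begin{equation*}
\av{n_x}_t^H\ge\av{n_x}_t^{H_\Lambda^M}-2/T .
\end{equation*}
Both evolutions have the same total atom number. Summing once over $\mathbb A$ and once over $\mathbb B$ shows that their values of $\av\NA_t$ differ by at most $2|\Lambda|/T$. Together with Eq.~(\ref{F}), this proves Eq.~(\ref{main1}).

Finally, applying Eq.~(\ref{band}) at times $t$ and $0$ gives
\begin{equation*}
\av{N_-}_t\le4\av{N_-}_0+2\,|\av\NA_t-\av\NA_0|+54N/\Delta^2,
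\end{equation*}
which implies Eq.~(\ref{main2}). \hfill$\square$

\section{\label{sec6}Conclusion \& outlook}

We have derived the contrast between closed and open Dirac cones from the full quantum dynamics of the two-band model. With closed cones, on-site dephasing transfers a finite fraction of the condensate to the lower band in a time independent of the system size. A large gap conserves the sublattice populations and also freezes the occupation histogram, which keeps resonant clusters from forming. For generic interactions the ratio of the two lifetimes grows faster than every power of the gap.

The scope of the result is limited in three ways. First, it concerns a single homogeneous layer with nearest-neighbor tunneling, at fixed $J$ and $E(n)$. A trap, transverse motion and real transitions to higher bands can open further decay channels. The lifetimes in Ref.~\cite{Weinberg} were measured with a shallow transverse lattice, and our constants are not optimized, so we make no prediction of the measured values. Second, non-resonance beyond first order is proved for almost all parameters, and is not verified for a particular optical well. Third, we have not shown that the bounds in Eq.~(\ref{lifetimes}) are sharp. Whether the exactly quadratic Hubbard interaction also protects a condensate beyond all powers remains open.

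Equation (\ref{main1}) suggests an experimental test. In decoupled layers with a large gap, the number statistics of the upper-band gas should keep its initial form long after the phase coherence has collapsed. Conservation of the numbers of singly and doubly occupied sites has already been seen in strongly interacting chains \cite{Honda}. Occupation-resolved detection in a tunable honeycomb lattice could follow the whole histogram together with the band population.

\end{document}
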